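\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\renewcommand{\proofname}{\textnormal{\textbf{Proof}}}
\numberwithin{equation}{section}

\newcommand{\e}{\mathbf{e}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\qb}{\overline{q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cZ}{\mathcal{Z}}

\title{Modular graph functions and conical sums:\\
a short proof of the Fourier expansion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Zerbini's theorem that the modular graph
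function of a graph with $l$ edges is a series in $q$ and $\qb$ whose coefficients
are Laurent polynomials in $\pi\Im(\tau)$, with exponents between $1-l$ and $l$ and
with coefficients in the algebra of conical sums. The powers of $q$ and $\qb$ are
obtained as the values of two piecewise affine functions at the vertices of a cube,
so that all graphs are treated at once.
\end{abstract}

\section{Introduction}

This note is concerned with the behaviour of modular graph functions at the cusp.
Our purpose is to derive the general shape of their Fourier expansion from their
definition, by an elementary argument which does not depend on the number of
vertices.

\subsection{Modular graph functions}

The low-energy expansion of genus one closed superstring amplitudes leads to
integrals of products of Green functions on a torus \cite{GRV}. These integrals were
attached to arbitrary graphs in \cite{DGGV}, and they can be written as lattice sums.
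For $\tau=\tau_1+i\tau_2$ in the upper half-plane we put
\[
y:=\pi\tau_2,\qquad \e(x):=\exp(2\pi ix),\qquad q:=\e(\tau).
\]
Let $\Gamma=(V,E)$ be a finite graph with $l=|E|\geq 1$ edges, none of which is a
self-edge. It may have multiple edges and need not be connected. We orient each edge
$e$ in an arbitrary way, from $e^-$ to $e^+$. A \emph{flow} is a family of numbers
$(k_e)_{e\in E}$ such that $\sum_{e^+=v}k_e=\sum_{e^-=v}k_e$ at every vertex $v$.

\begin{definition}
The \emph{modular graph function} of $\Gamma$ is
\[
D_\Gamma(\tau):=\Big(\frac{\tau_2}{\pi}\Big)^l\sum_{\omega}\prod_{e\in E}
\frac{1}{|\omega_e|^{2}},
\]
where $\omega$ runs over the flows with all $\omega_e\in(\tau\Z+\Z)\setminus\{0\}$.
\end{definition}

\subsection{Main result}

The following is Theorem 1.4.1 of Zerbini's thesis \cite{Z2}, together with a bound
on the coefficients. The algebra $\cC$ of conical sums is recalled in
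Definition~\ref{def:conical}.

\begin{theorem}\label{main}
For every graph $\Gamma$ with $l$ edges,
\[
D_\Gamma(\tau)=\sum_{\mu,\nu\geq0}d_\Gamma^{(\mu,\nu)}(y)\,q^\mu\,\qb^{\,\nu},
\qquad
d_\Gamma^{(\mu,\nu)}(y)=\sum_{j=0}^{2l-1}a_j^{(\mu,\nu)}y^{l-j},
\qquad a_j^{(\mu,\nu)}\in\cC .
\]
Moreover $a_j^{(\mu,\nu)}=O\big((1+\mu+\nu)^{l+1}\big)$, so the series converges
absolutely for every $\tau$.
\end{theorem}

The theorem was first obtained for up to four vertices in \cite{Z1}, building on the
study of the term $\mu=\nu=0$ in \cite{GRV}. The proof in \cite{Z2} is detailed for
two vertices, repeated more briefly for three, and sketched in general. It integrates
by parts in one variable after another, lists the exponentials which can arise, and
checks for each that the resulting powers of $q$ and $\qb$ are non-negative integers.
For two-loop graphs there are explicit results in \cite{DD}. Panzer has announced in
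talks \cite{Pan} that modular graph functions are single-valued iterated Eisenstein
integrals, which would give multiple zeta values as coefficients (see
\cite[footnote~3]{DKS}). His method uses elliptic multiple polylogarithms and
single-valued integration, and we do not know of a full written account.

We keep two ingredients of \cite{GRV,Z2}: the Fourier modes of the Green function,
and the subdivision of a cube into simplices. The simplification is to write the
integrand as a polynomial times $q^{\alpha(x)}\qb^{\,\beta(x)}$, where $\alpha$ and
$\beta$ are affine on each simplex. Such an integral is a sum of contributions of the
vertices, and there $\alpha$ and $\beta$ are visibly non-negative integers. This
replaces both the repeated integrations and the analysis of the exponentials.

We also supply three arguments which the sketch in \cite{Z2} leaves out. The lower
bound $1-l$ comes from the fact that a tree carries no non-zero flow. Convergence
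comes from a single inequality. Finally, for $(\mu,\nu)\neq(0,0)$ the sums which
arise involve affine forms, whereas $\cC$ is defined by linear ones, and we prove
that they still belong to $\cC$.

\subsection{Content}

Section~\ref{sec:conical} deals with affine forms. It is used only in the last
sentence of the proof, and it can be skipped if one admits affine forms and polyhedra
in the definition of $\cC$ (affine forms are suggested in a footnote of
\cite[\S4.1]{Z2}). Section~\ref{sec:green} introduces $\alpha$ and $\beta$.
Section~\ref{sec:two} is an illustration, not needed afterwards, and
Section~\ref{sec:general} proves the theorem.

\section{Conical sums}\label{sec:conical}

\subsection{Definition and first properties}

Let $K$ be the field generated by all roots of unity, and let $\N=\{1,2,\dots\}$.

\begin{definition}[{\cite[\S4.1]{Z2}}]\label{def:conical}
A \emph{conical sum} is the value of a convergent series
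\[
\sum_{x\in C^0\cap\Z^n}\frac{\chi(x)}{l_1(x)\cdots l_r(x)},
\]
where $C^0$ is the interior of a rational cone in $\R^n$, the $l_i$ are linear forms
with integer coefficients which are positive on $C^0$, and $\chi$ is a character of
$\Z^n$ of finite order. The algebra $\cC$ is the $K$-span of $1$ and the conical
sums.
\end{definition}

Among the conical sums are the \emph{cyclotomic multiple zeta values}\footnote{As in
\cite{Z2}, these include values with $k_p=1$, such as $-\log2$. The terms are then
ordered by increasing $v_p$.}
\[
\sum_{0<v_1<\dots<v_p}\frac{\xi_1^{v_1}\cdots\xi_p^{v_p}}{v_1^{k_1}\cdots v_p^{k_p}},
\]
where $k_i\in\N$, the $\xi_i$ are roots of unity and $(k_p,\xi_p)\neq(1,1)$. We write
$\cZ\subseteq\cC$ for the $K$-span of $1$ and these numbers.

They are special values of iterated integrals. Consider words $w$ whose letters are
$0$ or roots of unity, and whose last letter is not $0$. Put
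\[
H_\emptyset(z):=1,\qquad H_{aw}(z):=\int_0^zH_w(t)\,\frac{dt}{t-a}\qquad(|z|<1).
\]
Expanding in geometric series shows that $H_w\in K[[z]]$, and that $\pm H_w(1)$ is a
cyclotomic multiple zeta value whenever the first letter of $w$ is not $1$ (see
\cite{Gon}). Let $R\subset K(z)$ be the ring of rational functions with poles only at
$0$, $\infty$ and roots of unity. Let $\cH_1$ be the $R$-span of the $H_w$, and let
$\cH$ be the set of functions $F(z^{1/b})$ on $(0,1)$, with $F\in\cH_1$ and $b\in\N$.

Since $d\log(t^b-a)$ is the sum of $dt/(t-c)$ over the roots $c$ of $t^b-a$, the space
$\cH_1$ is stable under $z\mapsto z^b$. Hence $\cH$ is a $K$-vector space. It is
stable under multiplication by $z^c$ for $c\in\Q$ and by $(1-z^m)^{-1}$ for $m\in\N$.
The next lemma is standard (compare \cite{Bro,Gon}).

\begin{lemma}\label{lem:H}
Let $F\in\cH$.
\begin{itemize}
\item[(i)] $F$ has a primitive in $\cH+K\log z$.
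\item[(ii)] If $F(z)$ has a finite limit as $z\to1^-$, this limit belongs to $\cZ$.
\end{itemize}
\end{lemma}

\begin{proof}
After a substitution $z\mapsto z^b$ we may assume that $F\in\cH_1$.

(i) Any $\varphi\in R$ can be written as $\sigma'+\sum_ac_a/(z-a)$, with $\sigma\in R$
and $c_a\in K$. Then $\varphi H_w=(\sigma H_w+\sum_ac_aH_{aw})'-\sigma H_w'$, where
$H_0$ means $\log z$. We conclude by induction on the length of $w$.

(ii) We claim that near $z=1$ each $H_w$ has a convergent expansion in
$\cZ[[1-z]][\log(1-z)]$. We use induction on the length, and then on the number $p$
of leading letters equal to $1$. Write $w=au$. If $a\neq1$, integrate the expansion
of $H_u/(z-a)$ term by term; the constant of integration is $H_w(1)\in\cZ$. If $a=1$,
the shuffle product shows that $\log(1-z)H_u=H_1H_u$ equals $pH_w$ plus a sum of
$H_{w'}$, where each $w'$ has the same length as $w$ and has $p-1$ leading ones. This
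proves the claim. Hence $F$ has an expansion in $\cZ((1-z))[\log(1-z)]$, and a finite
limit must be its constant term.
\end{proof}

\subsection{Affine forms}

We call $X\subseteq\N^n$ \emph{polyhedral} if it is cut out of $\Z^n$ by finitely
many inequalities $g\geq0$, where the $g$ are affine forms with integer coefficients.
Equations and strict inequalities can be put in this form. We write $\bar g$ for the
linear part of $g$.

\begin{proposition}\label{prop:affine}
Let $X\subseteq\N^n$ be polyhedral, and let $L_1,\dots,L_r$ be affine forms with
integer coefficients and without zeros in $X$. If
$\sum_{x\in X}1/(L_1(x)\cdots L_r(x))$ converges absolutely, its value belongs to
$\cZ$, and so to $\cC$.
\end{proposition}

For cones and linear forms this is due to Terasoma \cite{Ter}, whose proof also uses
differential equations in one variable. A shorter proof by Panzer is mentioned
in \cite{Z2}. The affine case is treated by an algorithm of Anzai and Sumino
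\cite{AS}, and the idea of shifting by a vector which fixes all the denominators is
theirs. Applying it to a generating series avoids their decomposition of the summand
and their cut-offs.

\begin{proof}
Let $h(x):=x_1+\dots+x_n$ and
\[
f_X(z):=\sum_{x\in X}\frac{z^{h(x)}}{L_1(x)\cdots L_r(x)}\qquad(0<z<1).
\]
By Lemma~\ref{lem:H}(ii) it is enough to show that $f_X\in\cH$. We prove this with no
assumption on convergence at $z=1$. We may assume that $X\neq\emptyset$, and we use
induction on $r+\dim U$, where $U$ is the $\Q$-span of the differences of points of
$X$.

Suppose first that $h$ vanishes on $U\cap\bigcap_i\ker\bar L_i$; this includes the
initial case $r=\dim U=0$. Then $h=c+\sum_ic_iL_i$ on $X$ for some $c,c_i\in\Q$, so
\[
(z^{-c}f_X)'=z^{-c-1}\sum_ic_if_X^{(i)},
\]
where $f_X^{(i)}$ is the series with $L_i$ omitted. By induction and
Lemma~\ref{lem:H}(i), $z^{-c}f_X=F+\kappa\log z+\kappa'$ with $F\in\cH$ and constants
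$\kappa,\kappa'$. Both $z^{-c}f_X$ and $F$ are Puiseux series over $K$. Hence
$\kappa=0$ and $\kappa'\in K$, and $f_X\in\cH$.

Otherwise there is $v\in U\cap\Z^n$ with $\bar L_i(v)=0$ for all $i$ and
$m:=h(v)>0$. Put $X_\pm:=\{x\in X: x\pm v\notin X\}$. Translation by $v$ maps
$X\setminus X_+$ onto $X\setminus X_-$ and multiplies each term by $z^m$. Therefore
\[
(1-z^m)f_X=f_{X_-}-z^mf_{X_+}.
\]
Sort the points $x\in X_\pm$ by the first defining inequality $g\geq0$ which fails at
$x\pm v$, and by the value of $g(x)$, which satisfies $0\leq g(x)<|\bar g(v)|$. This
gives finitely many polyhedral sets. The differences of points in such a set lie in
$U\cap\ker\bar g$, which does not contain $v$. By induction $f_{X_\pm}\in\cH$, and so
$f_X\in\cH$.
\end{proof}

\section{The Green function on the torus}\label{sec:green}

We only need the individual Fourier modes of the Green function. Up to phases, these
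are the continuous periodic functions
\[
g_k(x):=\frac{\tau_2}{\pi}\sum_{\substack{n\in\Z\\(k,n)\neq(0,0)}}
\frac{\e(-nx)}{|k\tau+n|^2}\qquad(k\in\Z,\ x\in\R).
\]
For real $s$ put $[s]_\pm:=\max(\pm s,0)$, $q^s:=\e(s\tau)$ and
$\qb^{\,s}:=\e(-s\overline\tau)$. For $x\in\R^V$ and $e\in E$ put
$x(e):=x_{e^+}-x_{e^-}$.

\begin{lemma}\label{lem:modes}
We have
\begin{align}
g_0(x)&=2y\,\big(x^2-|x|+\tfrac16\big)&&(|x|\leq1),\label{g0}\\
g_k(x)&=\frac1{|k|}\sum_{w\in\Z}q^{[k(x+w)]_+}\,\qb^{\,[k(x+w)]_-}&&(k\neq0).\label{gk}
\end{align}
Moreover, with $k$ running over the integer flows,
\begin{equation}\label{Ik}
D_\Gamma(\tau)=\sum_kI_k,\qquad
I_k:=\int_{(\R/\Z)^V}\prod_{e\in E}g_{k_e}\big(x(e)\big)\,dx .
\end{equation}
\end{lemma}

\begin{proof}
Formula \eqref{g0} is the Fourier series of the second Bernoulli polynomial. The
right-hand side of \eqref{gk} is the periodization of
$s\mapsto|k|^{-1}\e(k\tau_1s)e^{-2y|ks|}$, so its coefficient of $\e(-nx)$ is
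\[
\frac1{|k|}\int_\R\e\big((k\tau_1+n)s\big)e^{-2y|ks|}\,ds
=\frac{\tau_2}{\pi|k\tau+n|^2}.
\]
Finally, $\omega=k\tau+n$ is a flow if and only if $k$ and $n$ are flows, and the
integral of $\prod_e\e(-n_ex(e))$ is $1$ if $n$ is a flow and $0$ otherwise. The terms
of $D_\Gamma$ are positive, so we may group them according to $k$.
\end{proof}

Let $k$ be an integer flow with support $S:=\{e:k_e\neq0\}$, and let $w\in\Z^S$. The
corresponding term in the product of the series \eqref{gk} is
$q^{\alpha(x)}\qb^{\,\beta(x)}\prod_{e\in S}|k_e|^{-1}$, where
\[
\alpha(x):=\sum_{e\in S}\big[k_e(x(e)+w_e)\big]_+,\qquad
\beta(x):=\sum_{e\in S}\big[k_e(x(e)+w_e)\big]_- .
\]

\begin{lemma}\label{lem:ab}
The functions $\alpha$ and $\beta$ have the following properties.
\begin{itemize}
\item[(i)] Their values on $\Z^V$ are non-negative integers.
\item[(ii)] $\alpha-\beta$ is constant, and
$q^\alpha\qb^{\,\beta}=\qb^{\,\beta-\alpha}e^{-4y\alpha}$.
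\item[(iii)] They are affine on each simplex of $[0,1]^V$ given by an ordering of the
coordinates.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) is clear. For (ii), the flow condition gives $\sum_ek_ex(e)=0$, and
$q\qb=e^{-4y}$. For (iii), $x(e)$ stays in $[0,1]$ or in $[-1,0]$ on such a simplex,
so $x(e)+w_e$ does not change sign.
\end{proof}

\section{The two-point case}\label{sec:two}

Suppose that $\Gamma$ has two vertices, placed at $0$ and $x$, with all edges oriented
towards $x$. If no $k_e$ vanishes, the integral to be computed is
\[
\int_0^1q^{\alpha(x)}\qb^{\,\beta(x)}dx=
\frac{q^{\alpha(0)}\qb^{\,\beta(0)}-q^{\alpha(1)}\qb^{\,\beta(1)}}
{4y\,(\alpha(1)-\alpha(0))},
\]
or simply $q^{\alpha(0)}\qb^{\,\beta(0)}$ if $\alpha$ is constant.

For $l=2$ the non-zero flows are $(m,-m)$ with $m\neq0$. The exponents $(0,0)$ occur
for $w=(0,0)$ and $w=(-1,-1)$, each time with contribution $1/(4y|m|^3)$. Since
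$I_0=y^2/45$, we recover the known value $d_\Gamma^{(0,0)}=y^2/45+\zeta(3)/y$.

For $l=3$, the flows $(1,m,-m-1)$ with $m\geq1$ and $w=(1,0,0)$ contribute
\[
\frac1{4y}\sum_{m\geq1}\frac{1}{m(m+1)^2}=\frac{2-\zeta(2)}{4y}
\]
to the coefficient of $q$. So affine forms already appear here.

\section{The general case}\label{sec:general}

Let $\Delta:=\{0\leq x_1\leq\dots\leq x_d\leq1\}$. Its vertices $p_0,\dots,p_d$ lie in
$\{0,1\}^d$, and its barycentric coordinates are $t_0=x_1$, $t_i=x_{i+1}-x_i$ and
$t_d=1-x_d$. For $r\in\Z_{\geq0}^{d+1}$ we write
\[
t^r:=\prod_it_i^{r_i},\qquad r!:=\prod_ir_i!,\qquad \rho:=d+\sum_ir_i .
\]
The following is a form of the classical Hermite--Genocchi formula. The principle
that an exponential integral over a polytope is a sum over its vertices is familiar
from \cite{Bri}.

\begin{lemma}\label{lem:simplex}
For $\lambda_0,\dots,\lambda_d\in\R$ and $Y>0$,
\[
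\int_\Delta t^r\,e^{-Y\sum_i\lambda_it_i}\,dx=\sum_\mu e^{-Y\mu}\,
Q_J\Big(\frac1Y;\Big(\frac1{\lambda_i-\mu}\Big)_{i\notin J}\Big).
\]
Here $\mu$ runs over the distinct values among the $\lambda_i$, and
$J:=\{i:\lambda_i=\mu\}$. The polynomial $Q_J$ has rational coefficients and depends
only on $r$ and $J$. It has degree at most $\rho$ in the first variable and is
divisible by each of the others.
\end{lemma}

\begin{proof}
The integral, multiplied by $Y^\rho$, is the value at $Y$ of the convolution of the
functions $t^{r_i}e^{-\lambda_it}$ on $[0,\infty)$. Inverting the Laplace transform,
it is therefore the sum of the residues of
$r!\,e^{Ys}\prod_i(s+\lambda_i)^{-r_i-1}$. The residue at $s=-\mu$ is $e^{-Y\mu}$
times the coefficient of $\varepsilon^{m-1}$ in
\[
r!\,e^{Y\varepsilon}\prod_{i\notin J}(\lambda_i-\mu+\varepsilon)^{-r_i-1},
\qquad\text{where }m:=\sum_{i\in J}(r_i+1)\leq\rho+1 .\qedhere
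\]
\end{proof}

\begin{proof}[\textnormal{\textbf{Proof of Theorem~\ref{main}}}]
By \eqref{g0}, the term $I_0$ of \eqref{Ik} is a rational multiple of $y^l$. It
remains to treat the sum of the $I_k$ over the flows with a given support
$S\neq\emptyset$, which we assume to be the support of at least one flow. Choose an
endpoint $o$ of an edge of $S$. By translation invariance we may set $x_o=0$ and
integrate the other coordinates over $[0,1]$. The series \eqref{gk} converge uniformly
there, so
\[
I_k=\frac{(2y)^{l-|S|}}{\prod_{e\in S}|k_e|}\sum_{w\in\Z^S}
\int q^{\alpha(x)}\qb^{\,\beta(x)}
\prod_{e\notin S}\big(x(e)^2-|x(e)|+\tfrac16\big)\,dx .
\]

\medskip\noindent\emph{Step 1: reduction to simplices.}
The product over $e\notin S$ is a sum, over subsets $T\subseteq E\setminus S$, of
terms $P(x)\prod_{e\in T}|x(e)|$, where $P$ is a rational polynomial of degree at most
$2(l-|S|-|T|)$. Fix $T$, and let $W\subseteq V$ be the union of those components of
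the graph $(V,S\cup T)$ which contain an edge of $S$. Each of them carries a non-zero
flow, so it is not a tree, and it has at least as many edges as vertices. Hence
\[
d:=|W|-1\leq|S|+|T|-1 .
\]
The functions $\alpha$ and $\beta$ involve only the coordinates in $W$, and no edge of
$T$ joins $W$ to its complement. Integrating out the coordinates outside $W$ therefore
removes the factors $|x(e)|$ outside $W$, and replaces $P$ by a rational polynomial of
no larger degree.

Now cut $[0,1]^{W\setminus\{o\}}$ into $d!$ copies of $\Delta$ by ordering the
coordinates. On each copy $|x(e)|=\pm x(e)$, so the factor multiplying
$q^\alpha\qb^{\,\beta}$ is a rational polynomial in the $t_i$ of degree at most
$2(l-|S|)-|T|$. Thus $I_k$ is the sum over $w$ of a finite rational linear
combination, the same for all $k$ and $w$, of expressions
\begin{equation}\label{term}
\frac{y^{l-|S|}}{\prod_{e\in S}|k_e|}\int_\Delta t^r\,q^{\alpha}\qb^{\,\beta}\,dx,
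\qquad\text{with }\rho\leq2l-|S|-1 .
\end{equation}

\medskip\noindent\emph{Step 2: the exponents.}
Put $\alpha_i:=\alpha(p_i)$ and $\beta_i:=\beta(p_i)$. By Lemma~\ref{lem:ab}, these
are non-negative integers and
$q^\alpha\qb^{\,\beta}=\qb^{\,\beta-\alpha}e^{-4y\sum_i\alpha_it_i}$ on $\Delta$, with
$\beta-\alpha$ constant. Apply Lemma~\ref{lem:simplex} with $\lambda_i=\alpha_i$ and
$Y=4y$. It expresses \eqref{term} as a linear combination of the monomials
$q^{\alpha_i}\qb^{\,\beta_i}$ times powers of $y$, whose exponents lie between
$l-|S|-\rho\geq1-l$ and $l-|S|\leq l$.

Summing over $k$ and $w$, the contribution to the coefficient of
$y^{l-j}q^\mu\qb^{\,\nu}$ is a finite rational linear combination, the same for all
$\mu$ and $\nu$, of sums
\begin{equation}\label{coef}
\sum_{k,w}\ \prod_{e\in S}\frac1{|k_e|}\prod_{i\notin J}\frac1{(\alpha_i-\mu)^{s_i}},
\qquad J\neq\emptyset,\quad s_i\geq1 .
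\end{equation}
Here $k$ runs over the flows with support $S$ and $w$ over $\Z^S$, subject to
$(\alpha_i,\beta_i)=(\mu,\nu)$ for $i\in J$ and $\alpha_i\neq\mu$ for $i\notin J$.

\medskip\noindent\emph{Step 3: convergence.}
Let $M:=\mu+\nu$. For each term of \eqref{coef} and each $i$ we have
\[
\sum_{e\in S}|k_e|\,|p_i(e)+w_e|=\alpha_i+\beta_i=M+2(\alpha_i-\mu).
\]
Taking $i\in J$ gives $|w_e|\leq M+1$. For $e\in S$, the function $x(e)+w_e$ is not
constant on $\Delta$, because $e$ joins two distinct vertices of $W$. It is therefore
a non-zero integer at some $p_i$, and this choice of $i$ gives
\[
|k_e|\leq(M+2)\prod_{i\notin J}|\alpha_i-\mu| .
\]
Since $\max_e|k_e|\geq\prod_{e\in S}|k_e|^{1/l}$, each term of \eqref{coef} is at most
$(M+2)\prod_{e\in S}|k_e|^{-1-1/l}$ in absolute value. The sum of the absolute values
is then at most
\[
(M+2)\,(2M+3)^l\,\big(2\zeta(1+1/l)\big)^l .
\]
This is the stated bound on the coefficients. As $|q|<1$, it also shows that the whole
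series in $k,w,\mu,\nu$ converges absolutely, which justifies the regrouping in
Step~2.

\medskip\noindent\emph{Step 4: the coefficients.}
Split \eqref{coef} according to $w$, the signs of the $k_e$, and the signs of the
$\alpha_i-\mu$. By Step~3 there are finitely many pieces. On each of them $\alpha_i$
and $\beta_i$ are linear forms with integer coefficients in the variables
$(|k_e|)\in\N^S$, and these variables range over a polyhedral set. By
Proposition~\ref{prop:affine} each piece belongs to $\cZ\subseteq\cC$.
\end{proof}

\begin{remark}
For $\mu=\nu=0$ all forms and conditions in Step~4 are homogeneous. Each piece is
then, up to sign, a conical sum with trivial character, as one sees by choosing a
basis of the lattice in the span of its cone. So the coefficients of
$d_\Gamma^{(0,0)}$ are rational linear combinations of such sums, and
Proposition~\ref{prop:affine} is not needed for them.
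\end{remark}

\begin{remark}
The proof places all the $a_j^{(\mu,\nu)}$ in $\cZ$. It therefore also gives their
expression through cyclotomic multiple zeta values, which in \cite{Z2} is deduced from
Terasoma's theorem. It does not prove the conjecture of \cite{Z1} that they are
single-valued multiple zeta values.
\end{remark}

\end{document}
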